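\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Mf}{\mathbb{M}^{\mathrm f}}
\newcommand{\Ms}{\mathbb{M}^{\mathrm s}}
\newcommand{\Mc}{\mathbb{M}^{\mathrm c}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Nonlinear Approximation by Gaussian Mixtures with Nonnegative Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear combinations of $N$ Gaussians with variable centers and tension
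approximate a $d$-variate function of smoothness $s$ at the rate $N^{-s/d}$,
however large $s$ may be. The known schemes depend on cancellation, which is
not available in a mixture model, where the weights are nonnegative. We
determine the order of approximation by such mixtures for nonnegative
functions in H\"older and Triebel--Lizorkin classes, with no assumption about
their zeros. In total variation the exponent is $\min\{s/d,\,3/(d-1)\}$ for
spherical components and $\min\{s/d,\,6/(d-1)\}$ for components with arbitrary
covariances. Below these thresholds the rate $N^{-s/d}$ holds without
logarithmic loss. Above them a single infinitely differentiable density
saturates the rate. The corresponding exponents are found in every $L_p$,
$1\le p\le\infty$. Varying the tension is essential: with a common covariance
the total variation rate is at best $N^{-3/d}$, even on the line, where
general mixtures are not saturated at all.
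\end{abstract}
\maketitle

\section{Introduction}
\subsection{Nonlinear Approximation by Mixtures}
This article concerns $N$-term approximation by Gaussian mixtures, a standard
model for probability densities in statistics and machine learning. The
approximants belong to the cone
$$
\Mf_N:=\Bigl\{\sum_{j=1}^N a_j\exp\bigl(-|L_j^{-1}(\cdot-c_j)|^2\bigr):\
a_j\ge0,\ c_j\in\Rd,\ L_j\in GL_d(\mathbb R)\Bigr\}
$$
of mixtures with \emph{full} covariances, or to one of two smaller cones. The
\emph{spherical} mixtures $\Ms_N$ have $L_j=\sigma_jI$, so each component has
its own tension parameter $\sigma_j$. The mixtures $\Mc_N$ with a \emph{common}
covariance have $L_1=\dots=L_N$. We ask how large $N$ must be if a smooth
function $f\ge0$ is to be approximated to a given accuracy.

For weights of arbitrary sign, Kyriazis and Petrushev \cite{KP} and Hangelbroek
and Ron \cite{HR} showed that spherical Gaussians give the wavelet rate
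$N^{-s/d}$ for every $s>0$. Erb, Hangelbroek and Ron \cite{EHR} obtained
curvelet rates from anisotropic Gaussians. These constructions imitate
oscillating basis functions by Gaussians with weights of both signs. They
therefore give no rate for the cones above.

For nonnegative weights the closest results are those of Kruijer, Rousseau and
van der Vaart \cite{KRV}, Maugis-Rabusseau and Michel \cite{MM}, and Shen,
Tokdar and Ghosal \cite{STG}. They use a common covariance and reach
$N^{-s/d}$ up to logarithms, in distances (Hellinger, Kullback--Leibler) that
dominate total variation. Their hypotheses control the \emph{ratios}
$\partial^\gamma f/f$, through the smoothness of $\log f$ or through moment
conditions. For large $s$, such hypotheses exclude even a $C^\infty$ density
with a double zero along a hypersurface. Other rates apply to targets that are
already continuous mixtures \cite{LB,MWY}, and \cite{Kim} contains a lower
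bound for targets with a jump. As far as we know, the rate for an ordinary
smoothness class has not been determined.

We show that the worst $L_p$ error over nonnegative functions of smoothness $s$
is $N^{-\min\{s/d,\,\beta\}+o(1)}$, where
\begin{equation}\label{beta}
\beta=\beta_{\mathrm s}:=\frac{2+1/p}{d-1}\quad\text{for }\Ms_N,\qquad
\beta=\beta_{\mathrm f}:=\frac{4+2/p}{d-1}\quad\text{for }\Mf_N,
\end{equation}
and $\beta=\infty$ if $d=1$. For $p=1$ and $s/d<\beta$ the order is exactly
$N^{-s/d}$. For instance, mixtures with full covariances approximate all
compactly supported $C^s$ densities in the plane at the rate $N^{-s/2}$ in
total variation when $s<12$, and fail to do so when $s>12$. For spherical
mixtures the threshold is $6$. With a common covariance the rate is at best
$N^{-(2+1/p)/d}$.

These exponents have a geometric meaning. Suppose that $f$ vanishes to second
order on a sphere. Neglecting a layer of thickness $h$ around the sphere costs
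$h^{2+1/p}$ in $L_p$. Resolving the layer takes $h^{-(d-1)}$ balls or
$h^{-(d-1)/2}$ ellipsoids. The main work of this article is to prove that no
other zero set, however degenerate, is worse.

As in \cite{HR}, smoothness is measured in $L_\tau$, and $\tau$ may be smaller
than $p$. Our results have the following limitations. We assume $\tau>d/s$, so
that $f$ is continuous, and for full covariances we also assume
$1/\tau-1/p\le s/(2d)$, which is automatic when $\tau\ge p$. If $p>1$ or
$s/d\ge\beta$, the upper bound loses an arbitrarily small power of $N$. For a
common covariance we prove only the lower bound.

\subsection{The Methodology}
We split $f$ into nonnegative pieces and distribute the budget $N$ among them,
following the cost distributions of DeVore and Ron \cite{DR} and of \cite{HR}.
The elementary pieces are bumps whose derivatives are bounded by powers of the
bump itself. They are approximated by running the heat equation backward to
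finite order, a variant of the correction used in \cite{KRV,STG}. A smooth
function that stays away from zero is a rapidly convergent sum of such bumps.

Near the zeros of $f$ we first localize to balls on which $f$ is close, in
relative terms, to a nonnegative polynomial $P$. This stopping time is in the
spirit of Fefferman and Phong \cite{FP}. We then cover the zero set of $P$ by
ellipsoids and map each one back to a fixed ball, as in the inductions on
scales of harmonic analysis. This reproduces the original problem, with a small
factor in front. The covering may depend on $P$ in an uncontrolled way, because
normalized polynomials form a compact set. For this reason no uniform
resolution of singularities is needed.

\subsection{Organization}
Section 2 treats bumps, the cost distribution, and functions that stay away
from zero. Section 3 treats general nonnegative functions; its main result is
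Theorem \ref{main}. Section 4 contains the matching lower bounds, Theorems
\ref{lower1} and \ref{lower2}. The consequence for probability densities is
Corollary \ref{densities}.

\subsection{Notation and Background}
We write $B(c,R)$ for a closed ball, and put $B:=B(0,1)$ and $\Omega:=B(0,3)$.
For an affine map $T$, the symbols $\|T\|$ and $\det T$ refer to its linear
part. The constants $C,c>0$ may change from one occurrence to the next.
Throughout,
$$1\le p\le\infty,\qquad s>0,\qquad d/s<\tau\le\infty,\qquad
\delta:=1/\tau-1/p .$$
In particular $\delta<s/d$.

Let $\Pi$ be the space of polynomials of degree at most $s$, and let
$\osc(f,E):=\inf_{P\in\Pi}\sup_E|f-P|$. For continuous $f$ we set
$$
f^\sharp(x):=\sup_{r>0}r^{-s}\osc\bigl(f,B(x,r)\bigr),\qquad
\|f\|_{s,\tau}:=\|f\|_\infty+\|f^\sharp\|_\tau .
$$
For functions supported in $B$, this is an equivalent quasi-norm for the
Triebel--Lizorkin space $F^s_{\tau,\infty}$, or for the H\"older--Zygmund space
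when $\tau=\infty$; see \cite{DS} and \cite[Section 3.5]{Tr}. The proofs use
only the definition.

For $u\in C(\Omega)$ we define $u^\sharp$ on $\Omega$ in the same way, using the
sets $B(x,r)\cap\Omega$, and we put $|u|_\sharp:=\|u^\sharp\|_{L_\tau(\Omega)}$.
Let $T$ be invertible and affine, with $T\Omega\subset\Omega$. It maps $B(x,r)$
into $B(Tx,\|T\|r)$, so $(u\circ T)^\sharp\le\|T\|^s\,u^\sharp\circ T$. Also,
$\Omega\subset B(x,6)$ for every $x\in\Omega$. These two observations give
\begin{equation}\label{affine}
|u\circ T|_\sharp\le\|T\|^s|\det T|^{-1/\tau}\|u^\sharp\|_{L_\tau(T\Omega)},
\qquad \osc(u,\Omega)\le C_0|u|_\sharp .
\end{equation}

We use one fact from real algebraic geometry \cite[Section 3.3]{BCR}. If $P$ is
a nonzero polynomial on $\Rd$, then there are closed sets
\begin{equation}\label{strata}
\emptyset=Z_{-1}\subset Z_0\subset\dots\subset Z_{d-1}=\{P=0\}
\end{equation}
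such that each $Z_j\setminus Z_{j-1}$ is empty or is a smooth embedded
submanifold of dimension $j$. They are obtained by passing repeatedly to the
singular locus.

\section{Approximation away from the zeros}
In Sections 2 and 3, $\M_N$ stands for either $\Ms_N$ or $\Mf_N$, and
$\M_0:=\{0\}$. To control the tails of the Gaussians we measure errors with a
weight:
$$
W(x):=(1+|x|)^{d+1},\qquad \|F\|_*:=\|WF\|_p,\qquad
E_N(F):=\inf_{g\in\M_N}\|F-g\|_* .
$$
We fix an integer $N_*$ and define, for $\alpha>0$,
$$[F]_\alpha:=\max_{0\le N\le N_*}(N+1)^\alpha E_N(F).$$
The only purpose of $N_*$ is to make this quantity finite a priori. No constant
will depend on it.

\subsection{Windows}
Let $J:=\lceil s\rceil+d$ and $k:=4J$.

\begin{definition}
A function $w\in C^k(\Rd)$ is \emph{$A$-regular} if $0\le w\le1$ and
$$\|D^iw(x)\|\le A^i\,w(x)^{1-i/k},\qquad 1\le i\le k,\quad x\in\Rd,$$
where $D^iw$ is normed as a multilinear form and $0^0=1$. It is \emph{regular}
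if this holds for some $A$. The $A$-regular functions supported in $B$ are
called \emph{windows}, and they form the class $\W(A)$.
\end{definition}

The following rules come from the Leibniz and chain rules.
\begin{itemize}
\item The product of an $A_1$-regular and an $A_2$-regular function is
$(A_1+A_2)$-regular.
\item If $w$ is $A$-regular and $T$ is affine, then $w\circ T$ is
$A\|T\|$-regular.
\item A sum of $A$-regular functions is $nA$-regular, provided that it is at
most $1$ and no point lies in more than $n$ of the supports.
\item If $w\in\W(A)$, $P\in\Pi$ and $c\le P\le1$ on $\Omega$, then
$Pw\in\W(A')$, with $A'$ independent of $w$ and $P$.
\end{itemize}

Let $\vartheta(t):=(\frac9{16}-t^2)_+^{k+1}$ and
$$\theta(x):=\prod_{i=1}^d\frac{\vartheta(\sqrt d\,x_i)}
{\sum_{n\in\mathbb Z}\vartheta(\sqrt d\,x_i-n)},\qquad
\Lambda:=d^{-1/2}\mathbb Z^d,\qquad b:=\frac1{8\sqrt d}.$$
Then $\theta\in\W(A_0)$ for some $A_0$, and $\theta=1$ on $B(0,2b)$. The
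$\Lambda$-shifts of $\theta$ sum to $1$, and at most $2^d$ of their supports
meet at a point. In particular $1-\theta$ is regular.

For $0<r\le1/2$ and $z\in r\Lambda$ we write
$$\theta_z:=\theta\bigl((\cdot-z)/r\bigr),\qquad T_zx:=z+rx .$$
The radius $r$ is regarded as part of the index $z$. Let $\Lambda_r$ be the set
of those $z$ for which $\supp\theta_z$ meets $B$. For such $z$ we have
$T_z\Omega=B(z,3r)\subset\Omega$.

\subsection{Approximating a single window}
\begin{lemma}\label{atom}
If $w\in\W(A)$ and $\alpha\le J/d$, then $[w]_\alpha\le C(A)$.
\end{lemma}
\begin{proof}
Let $0<t\le1$, let $\gamma_t(x):=(4\pi t)^{-d/2}e^{-|x|^2/(4t)}$ be the heat
kernel, and put
$$v_t:=\sum_{i<J}\frac{(-t\Delta)^iw}{i!}.$$
This function is supported in $B$, and its derivatives up to order $2J$ are
bounded uniformly in $t$. The derivative of $\gamma_t*v_t$ with respect to $t$
telescopes to $\gamma_t*\Delta(-t\Delta)^{J-1}w/(J-1)!$. Hence
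$\|\gamma_t*v_t-w\|_\infty\le Ct^J$.

Next we discretize the convolution. The function
$\varphi(y):=v_t(y)\gamma_t(x-y)$ satisfies $\|\Delta^J\varphi\|_1\le Ct^{-J}$,
uniformly in $x$. Since $2J>d$, Poisson summation gives
$$\Bigl|t^d\sum_{y\in t\mathbb Z^d}\varphi(y)-\int\varphi\Bigr|
\le\sum_{n\in\mathbb Z^d\setminus\{0\}}|\widehat\varphi(2\pi n/t)|
\le Ct^{2J}t^{-J}=Ct^J .$$

Finally we discard the negative weights. By regularity,
$$|v_t-w|\le C\sum_{1\le i<J}t^iw^{1-2i/k}.$$
Thus $v_t\ge0$ wherever $w^{2/k}\ge C't$, for a suitable $C'$. At all other
points $|v_t|\le Ct^{k/2}\le Ct^J$. Since
$t^d\sum_{y\in t\mathbb Z^d}\gamma_t(\cdot-y)\le C$, the spherical mixture
$$g:=t^d\sum_{y\in t\mathbb Z^d}\max\{v_t(y),0\}\,\gamma_t(\cdot-y)$$
satisfies $\|w-g\|_\infty\le Ct^J$. For $|x|\ge2$ we have $w(x)=0$ and
$g(x)\le Ct^{-d/2}e^{-|x|^2/(16t)}$. Therefore $\|w-g\|_*\le Ct^J$. The mixture
has at most $Ct^{-d}$ components, which proves the lemma for large $N$. For
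bounded $N$ we take $g=0$.
\end{proof}

\subsection{Cost Distribution}
To each $\alpha>0$ we attach two indices:
$$1/q:=\alpha+1,\qquad 1/\lambda:=\alpha+1/p .$$

\begin{lemma}\label{cost}
\emph{(a)} If $\sum_iF_i$ converges in $\|\cdot\|_*$, then
$[\sum_iF_i]_\alpha\le\|([F_i]_\alpha)_i\|_{\ell_q}$.

\emph{(b)} Let $T_i$ be invertible affine maps with $\|T_i\|\le\rho\le1$ and
$T_i0\in\Omega$. In the spherical case, assume that they are similarities.
Suppose that each ball of radius $\rho$ contains $T_i0$ for at most $n$ indices
$i$. Then
$$\Bigl[\sum_iF_i\circ T_i^{-1}\Bigr]_\alpha\le
C(n,d)\,\bigl\|\bigl(|\det T_i|^{1/p}[F_i]_\alpha\bigr)_i\bigr\|_{\ell_\lambda}.$$
\end{lemma}
\begin{proof}
We begin with (b). We have $|T_i^{-1}x|\ge|x-T_i0|/\rho$, and there are at most
$C\rho^{-d}$ indices. Considering $|x|\le6$ and $|x|>6$ separately, we find
$\sum_iW(x)/W(T_i^{-1}x)\le C$. H\"older's inequality then gives, for arbitrary
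functions $h_i$,
\begin{equation}\label{overlap}
\Bigl\|\sum_ih_i\circ T_i^{-1}\Bigr\|_*\le
C\bigl\|\bigl(|\det T_i|^{1/p}\|h_i\|_*\bigr)_i\bigr\|_{\ell_p}.
\end{equation}
Put $a_i:=|\det T_i|^{1/p}[F_i]_\alpha$. We may omit the terms with $a_i=0$ and
assume that $\sum a_i^\lambda=1$. Given $N\le N_*$, we assign to $F_i$ the budget
$$N_i:=\lceil(N+1)a_i^\lambda\rceil-1 .$$
Then $\sum N_i\le N$ and $N_i+1\ge(N+1)a_i^\lambda$. Consequently
$$|\det T_i|^{1/p}E_{N_i}(F_i)\le(N+1)^{-\alpha}a_i^{1-\alpha\lambda}
=(N+1)^{-\alpha}a_i^{\lambda/p}.$$
Composition with $T_i^{-1}$ preserves $\M_{N_i}$, so \eqref{overlap} proves (b).

Part (a) follows from the same allocation, with $a_i=[F_i]_\alpha$ and $q$ in
place of $\lambda$. The triangle inequality replaces \eqref{overlap}.
\end{proof}

Given $u\in C(\Omega)$ and $z\in\Lambda_r$, we measure the local roughness of
$u$ by
$$e_z:=r^{s-d/\tau}\|u^\sharp\|_{L_\tau(B(z,3r))}.$$
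By \eqref{affine},
\begin{equation}\label{local}
|u\circ T_z|_\sharp\le e_z,\qquad \osc\bigl(u,B(z,3r)\bigr)\le C_0e_z .
\end{equation}
The $O(r^{-d})$ balls $B(z,3r)$ have bounded overlap, and
$1/\lambda-1/\tau=\alpha-\delta$. So H\"older's inequality gives
\begin{equation}\label{level}
\bigl\|(r^{d/p}e_z)_{z\in\Lambda_r}\bigr\|_{\ell_\lambda}
\le C\,r^{s-d\max\{\alpha,\delta\}}\,|u|_\sharp .
\end{equation}

\subsection{Functions that stay away from zero}
In the absence of zeros there is no saturation and no logarithmic loss, in any
$L_p$.

\begin{proposition}\label{bulk}
Let $w\in\W(A)$ and $0<c_0\le1$. Suppose that $0\le u\le1$ on $\Omega$, that
$|u|_\sharp\le1$, and that $u\ge c_0$ within distance $c_0$ of $\supp w$. Then
$[uw]_{s/d}\le C(A,c_0)$.
\end{proposition}
\begin{proof}
We approximate $u$ from below at each scale, leaving enough room for the next
scale. Fix $K\ge2$ with $K^{s-d/\tau}\ge6$, and let $r_j:=r_0K^{-j}$. We
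consider only those $z\in\Lambda_{r_j}$ for which $w\theta_z\not\equiv0$. Put
$\bar e_z:=C_0(e_z+r_j^s)$. Lowering a best polynomial approximant by
$2\bar e_z$, we obtain from \eqref{local} a polynomial $R_z\in\Pi$ with
$$\bar e_z\le u-R_z\le3\bar e_z\quad\text{on }B(z,3r_j).$$
Since $\bar e_z\le Cr_j^{s-d/\tau}$, we can choose $r_0$, depending on $c_0$, so
that $c_0/2\le R_z\le1$ on $B(z,3r_0)$ at level $0$.

Let $z$ have level $j-1$, let $z'$ have level $j$, and suppose that
$\theta_z\theta_{z'}\not\equiv0$. Then $B(z',3r_j)\subset B(z,3r_{j-1})$, and
hence $\bar e_{z'}\le\bar e_z/6$. It follows that
\begin{equation}\label{increment}
\bar e_z/2\le R_{z'}-R_z\le3\bar e_z\quad\text{on }B(z',3r_j).
\end{equation}
The functions $w\sum_{z\in\Lambda_{r_j}}\theta_zR_z$ converge uniformly to $uw$.
Therefore $uw=\sum_{j\ge0}F_j$, where $F_0:=w\sum_z\theta_zR_z$ and
$$F_j:=\sum_{z\in\Lambda_{r_{j-1}}}\ \sum_{z'\in\Lambda_{r_j}}
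w\,\theta_z\theta_{z'}(R_{z'}-R_z),\qquad j\ge1 .$$
By \eqref{increment}, each term of $F_j$, composed with $T_{z'}$, is $3\bar e_z$
times a member of a fixed class $\W(A')$. Similarly, $F_0$ is a bounded sum of
rescaled windows.

Choose $\alpha_1$ with $\max\{\delta,0\}<\alpha_1<s/d$, and let
$\alpha_2:=s/d+1\le J/d$. Lemma \ref{atom}, Lemma \ref{cost}(b) and
\eqref{level} give
$$[F_j]_{\alpha_i}\le Cr_j^{s-d\alpha_i},\qquad i=1,2 .$$
Given $N\le N_*$, put $\xi_j:=(N+1)r_j^d$ and
$N_j:=\lfloor c(N+1)\min\{\xi_j,1/\xi_j\}^\kappa\rfloor$. Here $\kappa>0$ is
small, and $c=c(\kappa)$ is so small that $\sum N_j\le N$. Then
$$E_{N_j}(F_j)\le C(N+1)^{-s/d}\,\xi_j^{s/d-\alpha_i}
\max\{\xi_j,1/\xi_j\}^{\kappa\alpha_i}.$$
We use $i=2$ when $\xi_j\ge1$ and $i=1$ otherwise. For small $\kappa$ these
bounds form two geometric series, whose sum is at most $C(N+1)^{-s/d}$.
\end{proof}

\section{Nonlinear Approximation in $L_p$, $1\le p\le\infty$}
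We now allow zeros. Throughout this section $\beta$ is given by \eqref{beta},
and we assume that
\begin{equation}\label{hyp}
\begin{gathered}
0<\alpha<\beta,\qquad \alpha\le s/d,\qquad \alpha<s/d\ \text{ if }p>1,\\
\delta\le s/(2d)\ \text{ if }\M_N=\Mf_N .
\end{gathered}
\end{equation}
These conditions let us fix an exponent $\nu$, with $\nu=1$ in the spherical
case and $1<\nu<2$ in the full case, such that
\begin{equation}\label{nu}
(d-1)\alpha<\nu(2+1/p),\qquad \nu\delta<s/d .
\end{equation}
We also fix $A:=2^{d+3}A_0$. For $0<\eps\le1$, define
$$\K(\eps):=\sup\bigl\{[uw]_\alpha:\ w\in\W(A),\ u\in C(\Omega),\
0\le u\le1,\ |u|_\sharp\le\eps\bigr\}.$$
This number is finite, although at present its bound depends on $N_*$. Let
$\K'(\eps)$ be the same supremum, restricted to those $u$ with
$\max_\Omega u=1$. For small $\eps$, such functions are close to nonzero
polynomials. We shall bound each of $\K$ and $\K'$ in terms of the other.

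\subsection{A Stopping Time Decomposition}
\begin{lemma}\label{stop}
There is a constant $C_1$, independent of $\eps$, such that
$\K(\eps)\le C_1\K'(\eps)$.
\end{lemma}
\begin{proof}
Let $u,w$ be as in the definition of $\K(\eps)$, and let $r_j:=2^{-j}$,
$j\ge1$. For $z\in\Lambda_{r_j}$ put $M_z:=\max_{B(z,3r_j)}u$. We call $z$
\emph{low} if $M_z\le e_z/\eps$, and \emph{high} otherwise. Define
$$\omega_0:=w,\qquad
\omega_j:=\omega_{j-1}\sum_{z\in\Lambda_{r_j}\text{ low}}\theta_z .$$
Let $\Gamma_j$ consist of the high points of $\Lambda_{r_j}$ for which
$\omega_{j-1}\theta_z\not\equiv0$. By the definition of a low point,
$u\omega_j\le r_j^{s-d/\tau}$, which tends to $0$. Hence
$$uw=\sum_{j\ge1}F_j,\qquad F_j:=\sum_{z\in\Gamma_j}u\,\omega_{j-1}\theta_z,$$
with uniform convergence.

The function $\omega_{j-1}$ is $(A+2^dA_02^j)$-regular. So
$(\omega_{j-1}\theta_z)\circ T_z$ is a window with constant
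$A/2+2^dA_0+A_0\le A$. For $z\in\Gamma_j$, the function $(u\circ T_z)/M_z$ has
maximum $1$, and by \eqref{local} its seminorm is at most $\eps$. Both parts of
Lemma \ref{cost} now give
\begin{equation}\label{stopsum}
[uw]_\alpha^q\le C\,\K'(\eps)^q\sum_{j\ge1}
\bigl\|(r_j^{d/p}M_z)_{z\in\Gamma_j}\bigr\|_{\ell_\lambda}^q .
\end{equation}
It remains to bound the sum independently of $\eps$. The term $j=1$ is bounded
because $M_z\le1$. If $j\ge2$ and $z\in\Gamma_j$, then there is a low
$z^*\in\Lambda_{r_{j-1}}$ with $\theta_z\theta_{z^*}\not\equiv0$. Since
$B(z,3r_j)\subset B(z^*,3r_{j-1})$, we have
\begin{equation}\label{parent}
M_z\le e_{z^*}/\eps .
\end{equation}
Each $z^*$ serves a bounded number of points $z$. By \eqref{level}, the norm in
the $j$th term of \eqref{stopsum} is therefore at most
$Cr_j^{s-d\max\{\alpha,\delta\}}$. This completes the proof if $\alpha<s/d$.

Now let $\alpha=s/d$ and $p=1$, so that $\lambda=q$ and $(d+s)q=d$. We claim
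that the balls $V_z:=B(z,br_j)$, with $z\in\Gamma_j$ and $j\ge1$, have bounded
overlap. Those of a single level are disjoint. If $z\in\Gamma_j$, then
$\theta_z=1$ on $B(z,2br_j)$, so $\omega_i$ vanishes there for every $i\ge j$.
On the other hand, if $z'\in\Gamma_i$, then all of $V_{z'}$ lies within $2r_i$
of a point where $\omega_{i-1}\ne0$. Thus $V_z\cap V_{z'}=\emptyset$ as soon as
$2r_i<br_j$, and the claim follows.

If $\tau=\infty$, then \eqref{parent} gives $M_z\le Cr_j^s$, and the sum in
\eqref{stopsum} is at most $C\sum|V_z|\le C$. If $\tau<\infty$, let
$v:=(u^\sharp/\eps)^\tau$, extended by zero, so that $\|v\|_1\le1$. Let
$\mathcal Mv$ be its Hardy--Littlewood maximal function. By \eqref{parent},
$M_z\le Cr_j^s(\mathcal Mv)^{1/\tau}$ on $V_z$. Hence
$$\sum_{j\ge2}\sum_{z\in\Gamma_j}(r_j^dM_z)^q
\le C\sum_{j\ge2}\sum_{z\in\Gamma_j}\int_{V_z}(\mathcal Mv)^{q/\tau}
\le C\int_\Omega(\mathcal Mv)^{q/\tau}\le C .$$
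The last step uses the weak type $(1,1)$ inequality and the fact that $q<\tau$.
\end{proof}

\subsection{The Main Estimate}
The second inequality carries the small factor. Its proof occupies the next
subsection.

\begin{lemma}\label{gain}
For every $\eta>0$ there are $\eps\in(0,1]$ and $C_2$, independent of $N_*$,
such that $\K'(\eps)\le C_2+\eta\,\K(\eps)$.
\end{lemma}

\begin{theorem}\label{main}
Let $1\le p\le\infty$, $s>0$ and $d/s<\tau\le\infty$. Let $(\M_N,\beta)$ be
$(\Ms_N,\beta_{\mathrm s})$ or $(\Mf_N,\beta_{\mathrm f})$, and in the second
case assume that $1/\tau-1/p\le s/(2d)$. For each $0<\alpha<\min\{s/d,\beta\}$
there is a constant $C=C(\alpha,s,\tau,p,d)$ such that
$$\dist_p(f,\M_N)\le C\,N^{-\alpha}\,\|f\|_{s,\tau},\qquad N\ge1,$$
for every continuous $f\ge0$ supported in $B$. If $p=1$ and $s/d<\beta$, the
estimate also holds with $\alpha=s/d$.
\end{theorem}
\begin{proof}
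The hypotheses are those of \eqref{hyp}. Take $C_1$ from Lemma \ref{stop}, and
then take $\eps$ and $C_2$ from Lemma \ref{gain} with $\eta:=1/(2C_1)$. We get
$$\K(\eps)\le C_1C_2+\tfrac12\K(\eps).$$
Since $\K(\eps)$ is finite, $\K(\eps)\le2C_1C_2$. This bound holds for every
$N_*$.

Write $f=\sum_{z\in\Lambda}f\,\theta(\cdot-z)$, and put
$u_z:=f(\cdot+z)|_\Omega$ and $a_z:=\|u_z\|_\infty+|u_z|_\sharp$. By homogeneity,
$$\dist_p\bigl(f\theta(\cdot-z),\M_n\bigr)\le E_n(u_z\theta)
\le 2C_1C_2\,\eps^{-1}a_z\,(n+1)^{-\alpha},\qquad n\ge0 .$$
The allocation of Lemma \ref{cost}(a), applied to the unweighted norm, gives
\begin{equation}\label{tails}
\dist_p(f,\M_N)\le CN^{-\alpha}\Bigl(\sum_{z\in\Lambda}a_z^q\Bigr)^{1/q}.
\end{equation}
A bounded number of the $a_z$ are nonzero, and each is at most
$\|f\|_{s,\tau}$.
\end{proof}

The proof of \eqref{tails} does not use the support of $f$. So the same rates
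hold for nonnegative functions on all of $\Rd$ whose local norms $a_z$ are
$q$-summable.

\subsection{On Lemma \ref{gain}}
Let
$$\mathcal P:=\{P\in\Pi:\ P\ge0\text{ on }\Omega,\ \max\nolimits_\Omega P=1\}.$$
This is a compact set. We first treat the functions $u$ that are close to one
fixed $P\in\mathcal P$.

\begin{proof}[Proof of Lemma \ref{gain}]
Fix $P\in\mathcal P$, let $Z_j$ be as in \eqref{strata}, and put
$\eta':=(d+1)^{-1/q}\eta$. We shall construct regular functions
$1=\omega_{-1}\ge\omega_0\ge\dots\ge\omega_{d-1}$ and numbers $\eps_j>0$ with
the following two properties. They depend on $P$ and $\eta$, but not on $u$,
$w$, $\eps$ or $N_*$.
\begin{enumerate}
\item[(i)] $Z_j\cap B\cap\supp\omega_j=\emptyset$.
\item[(ii)] If $0<\eps\le1$, $w\in\W(A)$, $u\ge0$, $|u|_\sharp\le\eps$ and
$\|u-P\|_{L_\infty(\Omega)}\le\eps_j$, then
$[uw(\omega_{j-1}-\omega_j)]_\alpha\le\eta'\K(\eps)$.
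\end{enumerate}

\emph{Covering one stratum.} Suppose that $\omega_{j-1}$ has been constructed,
and let
$$Y:=Z_j\cap B\cap\supp\omega_{j-1}.$$
By (i) at the previous stage, $Y$ is a compact subset of the $j$-dimensional
manifold $\Sigma:=Z_j\setminus Z_{j-1}$. If $Y$ is empty, we take
$\omega_j:=\omega_{j-1}$ and $\eps_j:=1$. Otherwise let $r$ be small. In what
follows, constants may depend on $P$ and $\omega_{j-1}$, but not on $r$.

Let $\Gamma$ be the set of $z\in r\Lambda$ for which $\supp\theta_z$ meets $Y$.
Then $\#\Gamma\le Cr^{-j}$. For $z\in\Gamma$, choose
$y_z\in Y\cap\supp\theta_z$, and let $\pi_z$ be the orthogonal projection onto
the normal space of $\Sigma$ at $y_z$. Near $y_z$, the manifold is a graph over
its tangent space, with second derivatives bounded uniformly over $Y$. For
small $r$ we therefore have:
\begin{itemize}
\item $|\pi_z(x-y_z)|\le Cr^2$ for all $x\in Y\cap\supp\theta_z$;
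\item $\dist(y_z+\xi,\Sigma)\le Cr^2$ for all tangent vectors $\xi$ with
$|\xi|\le9r$.
\end{itemize}
Define
$$\chi_z(x):=\theta\bigl(r^{-\nu}\pi_z(x-y_z)\bigr),\qquad
\omega_j:=\omega_{j-1}\Bigl(1-\sum_{z\in\Gamma}\theta_z\chi_z\Bigr).$$
The last factor equals
$\sum_{z\in r\Lambda\setminus\Gamma}\theta_z+\sum_{z\in\Gamma}\theta_z(1-\chi_z)$,
so $\omega_j$ is regular. Since $\nu<2$, the first property above shows that
$\chi_z=1$ near $Y\cap\supp\theta_z$ when $r$ is small. Hence $\omega_j$
vanishes near $Y$, and (i) holds.

\emph{Rescaling.} For $z\in\Gamma$ let
$$S_zx:=y_z+3r(I-\pi_z)x+3r^\nu\pi_zx .$$
This is a similarity when $\nu=1$. In all cases,
$$\|S_z\|\le3r,\qquad |\det S_z|=3^dr^{j+\nu(d-j)},\qquad
S_z\Omega\subset B(y_z,9r)\subset\Omega .$$
On the support of $\theta_z\chi_z$ we have $|x-y_z|\le2r$ and
$|\pi_z(x-y_z)|\le r^\nu$, so this support lies in $S_zB$. Let $A'$ be a
regularity constant of $\omega_{j-1}$. The function
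$$w_z:=(w\,\omega_{j-1}\theta_z\chi_z)\circ S_z$$
is a window with constant $3r(A+A')+6A_0$. Thus $w_z\in\W(A)$ for small $r$.

Each point of $S_z\Omega$ is within $Cr^\nu$ of a zero of $P$ that lies in the
interior of $\Omega$. At such a zero $\nabla P=0$, because $P\ge0$ on $\Omega$.
Hence $P\le Cr^{2\nu}$ on $S_z\Omega$. We put $\eps_j:=r^{2\nu}$. For $u$ as in
(ii), it follows that $0\le u\circ S_z\le Cr^{2\nu}$ on $\Omega$. By the
definition of $\K$ and by \eqref{affine},
$$[(u\circ S_z)w_z]_\alpha\le C\,\K(\eps)\Bigl(r^{2\nu}
+r^s|\det S_z|^{-1/\tau}\,\eps^{-1}\|u^\sharp\|_{L_\tau(S_z\Omega)}\Bigr).$$

We add these pieces by Lemma \ref{cost}(b), with $\rho=3r$. The sets
$S_z\Omega$ have bounded overlap, so the numbers
$\eps^{-1}\|u^\sharp\|_{L_\tau(S_z\Omega)}$ have $\ell_\tau$ norm at most $C$.
Their $\ell_\lambda$ norm is then at most
$Cr^{-j\max\{\alpha-\delta,0\}}$. We obtain
$$[uw(\omega_{j-1}-\omega_j)]_\alpha\le C\,\K(\eps)\,(r^{\gamma_1}+r^{\gamma_2}),$$
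where
\begin{align*}
\gamma_1&=2\nu+\frac{j+\nu(d-j)}p-\frac j\lambda
=2\nu+\frac{\nu(d-j)}p-j\alpha\ \ge\ \nu\Bigl(2+\frac1p\Bigr)-(d-1)\alpha,\\
\gamma_2&=s-\nu\delta(d-j)-j\max\{\alpha,\delta\}\ \ge\
(d-j)\Bigl(\frac sd-\nu\delta\Bigr).
\end{align*}
Both exponents are positive, by \eqref{nu}. Choosing $r$ small gives (ii) and
completes the construction.

\emph{The remainder.} By (i) with $j=d-1$, the polynomial $P$ has no zero in
the compact set $B\cap\supp\omega_{d-1}$. So there is $c_0\in(0,1]$ such that
$P\ge2c_0$ within distance $c_0$ of this set. Let
$\eps_P:=\min\{c_0,\eps_0,\dots,\eps_{d-1}\}$. Suppose that $u,w$ are as in the
definition of $\K'(\eps)$ and that $\|u-P\|_{L_\infty(\Omega)}\le\eps_P$. Then
Proposition \ref{bulk} gives $[uw\omega_{d-1}]_\alpha\le C_P$. Combining this
with (ii) and Lemma \ref{cost}(a), we get
\begin{equation}\label{nearP}
[uw]_\alpha\le(d+1)^{1/q}C_P+\eta\,\K(\eps).
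\end{equation}

\emph{Compactness.} Cover $\mathcal P$ by finitely many balls of
$L_\infty(\Omega)$ with centers $P_i\in\mathcal P$ and radii $\eps_{P_i}/2$. Let
$u\ge0$ satisfy $\max_\Omega u=1$ and $|u|_\sharp\le\eps$. By \eqref{affine},
there is a polynomial $Q\in\Pi$ with $u\le Q\le u+2C_0\eps$ on $\Omega$. Then
$Q/\max_\Omega Q$ belongs to $\mathcal P$ and is within $4C_0\eps$ of $u$.
Choose $\eps\le1$ so that $4C_0\eps\le\min_i\eps_{P_i}/2$. Every such $u$ then
satisfies \eqref{nearP} for one of the finitely many $P_i$, and the lemma
follows.
\end{proof}

\section{Lower Bounds}
We now show that the exponents of Theorem \ref{main} cannot be increased. No
restriction is placed on the centers, the covariances or the size of the
weights. The \emph{width} of a Gaussian $G=\exp(-|L^{-1}(\cdot-c)|^2)$ is
$\sigma:=\|L\|$. Along any ray from $c$, parametrized by the distance $y$, we
have $G=e^{-ay^2}$ with $a\ge\sigma^{-2}$.

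\subsection{The Limit Set by Smoothness}
\begin{lemma}\label{shift}
Let $G$ have center $c$ and width $\sigma$. Let $X$ be a measurable set with
$\dist(c,X)\ge\rho\ge2t>0$, and let $X^t$ be obtained by moving each point of
$X$ a distance $t$ toward $c$. Then
$$\int_XG\le2^{d-1}e^{-t\rho/\sigma^2}\int_{X^t}G .$$
\end{lemma}
\begin{proof}
Use polar coordinates about $c$. For $y\ge\rho$ we have
$y^2-(y-t)^2\ge t\rho$ and $y^{d-1}\le2^{d-1}(y-t)^{d-1}$.
\end{proof}

\begin{theorem}\label{lower1}
For every $N\ge1$ there is $f\ge0$, supported in $B$, with
$\|f\|_{s,\tau}\le C$ and $\dist_p(f,\Mf_N)\ge cN^{-s/d}$. The constants do not
depend on $N$.
\end{theorem}
\begin{proof}
Fix a nonzero smooth $\psi\ge0$ supported in $B(0,1/8)$. For $0<\ell\le1/4$, let
$$f:=\ell^s\sum_{z\in\ell\mathbb Z^d\cap B(0,1/2)}\psi\bigl((\cdot-z)/\ell\bigr).$$
Taylor's theorem (for radii below $\ell$) and the bound $f\le C\ell^s$ (for
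larger radii) give $f^\sharp(x)\le C(1+|x|)^{-s}$. Since $s\tau>d$, it follows
that $\|f\|_{s,\tau}\le C$.

Take $\ell=cN^{-1/d}$ with $c$ small, and let $g\in\Mf_N$. At least half of the
points $z$ are at distance greater than $\ell$ from all centers of $g$. For such
a point, apply Lemma \ref{shift} to each component of $g$, with $X=B(z,\ell/8)$
and $t=3\ell/8$. The sets $X^t$ lie in $B(z,\ell/2)\setminus X$, where $f$
vanishes. Therefore
$$c\,\ell^{s+d}\le\int_Xf
\le\int_X|f-g|+2^{d-1}\int_{B(z,\ell/2)\setminus X}g
\le2^{d-1}\int_{B(z,\ell/2)}|f-g| .$$
Summing over these points gives $\|f-g\|_{L_1(B)}\ge c\ell^s$, and hence
$\|f-g\|_p\ge c\ell^s$.
\end{proof}

\subsection{The Limit Set by Positivity}
Let $\varrho(x):=1-|x|^2$. For $0<h\le1/8$ and $0<\kappa<1$, consider the layers
$$D:=\{0\le\varrho\le4h\},\qquad D_0:=\{0\le\varrho\le\kappa h\},\qquad
D_1:=\{h\le\varrho\le2h\}.$$
We shall see that a Gaussian cannot have much mass in $D_1$, away from its
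center, unless it has mass in $D_0$ or far more mass in $D$.

Call a positive function on an interval \emph{tame} if it is comparable to
$e^\varphi$, where $\varphi$ is monotone and $\mu\le|\varphi'|\le2\mu$ for some
$\mu\ge0$. The constants of comparison may depend only on $d$.

\begin{lemma}\label{line}
Consider a line that meets $D_1$, and let $m$ be the maximum of $\varrho$ on it.
Let $I$ be a component of its intersection with $D$. Then
$|I|\le8h/\sqrt m\le8\sqrt h$. If $H$ is tame on $I$, then for every $R\ge1$,
$$\int_{I\cap D_1}H\le\frac{Ce^{2R}}\kappa\int_{I\cap D_0}H
+Ce^{-R/16}\int_IH,$$
with $C$ depending only on $d$.
\end{lemma}
\begin{proof}
In a suitable arclength coordinate, $\varrho=m-y^2$, with $m\ge h$. If
$m\le4h$, then $|I|=2\sqrt m$. Otherwise $|I|=\sqrt m-\sqrt{m-4h}$. In both
cases $|I|\le8h/\sqrt m$, so on $I$ we have
$|\varrho'|\le2\sqrt m\le16h/|I|$. At each endpoint of $I$ the value of
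$\varrho$ is $0$ or $4h$, and at one of them it is $0$. Hence
$|I\cap D_0|\ge\kappa|I|/16$, and $I\cap D_1$ is at distance at least $|I|/16$
from both endpoints.

If $\mu|I|\le R$, then $H$ varies on $I$ by a factor of at most $Ce^{2R}$, and
the first term on the right suffices. If $\mu|I|>R$, translate $I\cap D_1$ by
$|I|/16$ in the direction in which $\varphi$ increases. The translate stays in
$I$, and $\varphi$ grows by at least $R/16$. So the second term suffices.
\end{proof}

\begin{theorem}\label{lower2}
Let $f\in L_p(\Rd)$ satisfy $f(x)=(1-|x|^2)^2$ for $x\in B$. There is
$c=c(d)>0$ such that, for all $N\ge1$,
$$\dist_p(f,\Mc_N)\ge cN^{-(2+1/p)/d}.$$
If $d\ge2$, then also
$$\dist_p(f,\Ms_N)\ge cN^{-(2+1/p)/(d-1)},\qquad
\dist_p(f,\Mf_N)\ge cN^{-(4+2/p)/(d-1)} .$$
\end{theorem}
\begin{proof}
Let $g$ be a mixture with $N$ components. Suppose that there is a set
$X\subset D_1$, with $|X|\ge c_1h$, such that every component $G$ of $g$
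satisfies
\begin{equation}\label{three}
\int_XG\le\frac{Ce^{2R}}\kappa\int_{D_0}G+Ce^{-R/16}\int_DG,
\end{equation}
where $c_1$ and $C$ depend only on $d$. The weights are nonnegative, so $g$
satisfies \eqref{three} as well. For $f$ we have
$$\int_Xf\ge c_1h^3,\qquad\int_{D_0}f\le C\kappa^3h^3,\qquad\int_Df\le Ch^3 .$$
Consequently
$$c_1h^3\le C\bigl(e^{2R}\kappa^2+e^{-R/16}\bigr)h^3
+\frac{Ce^{2R}}\kappa\,\|f-g\|_{L_1(D)} .$$
We fix $R$ large and then $\kappa$ small, both depending only on $d$. This gives
$\|f-g\|_{L_1(D)}\ge ch^3$. Since $|D|\le Ch$, H\"older's inequality yields
\begin{equation}\label{conclusion}
\|f-g\|_p\ge c\,h^{2+1/p}.
\end{equation}
It remains to choose $h$ and $X$ for each model. We use that $|D_1|\ge ch$ and
that a ball of radius $\rho$ meets $D_1$ in measure at most $Ch\rho^{d-1}$.

\emph{Full covariances.} Take $h=cN^{-2/(d-1)}$ with $c$ small. Obtain $X$ from
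$D_1$ by removing the balls of radius $16\sqrt h$ about the centers. Then
$|X|\ge|D_1|/2$. For a component $G$, use polar coordinates about its center.
If an interval $I$ from Lemma \ref{line} lies on a line through this center and
meets $X$, then it is at distance at least $8\sqrt h\ge|I|$ from the center.
The radial coordinate $y$ therefore varies on $I$ by a factor of at most $2$,
and $H=y^{d-1}e^{-ay^2}$ is tame. Integrating the inequality of Lemma
\ref{line} over all directions gives \eqref{three}.

\emph{Spherical mixtures.} Take $h=cR^{-1}N^{-1/(d-1)}$, and remove from $D_1$
the balls of radius $Rh$ about the centers. Again $|X|\ge|D_1|/2$. If $G$ has
width $\sigma\ge h$, use polar coordinates about the origin. On lines through
the origin, $m=1$ and $|I|\le8h$. So $\log G$ differs from an affine function on
$I$ by a bounded amount, $y^{d-1}G$ is tame, and \eqref{three} follows. If
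$\sigma<h$, apply Lemma \ref{shift} with $t=h/4$ and $\rho=Rh$. Since
$X^t\subset D$, this gives $\int_XG\le Ce^{-R/4}\int_DG$, and \eqref{three}
holds again.

\emph{Common covariance.} Take $h=cR^{-1}N^{-1/d}$, and let $\sigma$ be the
common width. If $\sigma\ge h$, use the lines parallel to the longest axis of
the Gaussians on which $m\ge1/2$. Let $X$ be the part of $D_1$ covered by these
lines; then $|X|\ge c_1h$. On these lines $|I|\le12h$, so every component is
tame. Fubini's theorem gives \eqref{three}.

If $\sigma<h$, obtain $X'$ from $B(0,1/2)$ by removing the balls of radius $Rh$
about the centers. It retains at least half of the volume, so
$\int_{X'}f\ge c$. Lemma \ref{shift}, with $t=h/4$, gives
$\int_{X'}g\le Ce^{-R/4}\int_Bg$. If $R$ has been chosen large enough, these two
inequalities force $\|f-g\|_{L_1(B)}\ge c$, which is stronger than
\eqref{conclusion}.
\end{proof}

The function in Theorem \ref{lower2} can be taken nonnegative, infinitely
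differentiable and compactly supported. After a dilation and a normalization it
belongs to every class considered in Theorem \ref{main}. Thus Theorems
\ref{main}, \ref{lower1} and \ref{lower2} show that the exponent
$\min\{s/d,\beta\}$ is sharp. We record the outcome in total variation.

\begin{corollary}\label{densities}
Let $s>0$, $1\le\tau\le\infty$ and $\tau>d/s$. Let $U$ be the set of
probability densities supported in $B$ with $\|f\|_{s,\tau}\le M$, where $M$ is
sufficiently large. Let $\mathcal E_N$ be the supremum, over $f\in U$, of the
total variation distance from $f$ to the probability densities in $\M_N$. Put
$\beta=3/(d-1)$ if $\M_N=\Ms_N$, and $\beta=6/(d-1)$ if $\M_N=\Mf_N$. Then
$$\mathcal E_N\asymp N^{-s/d}\quad\text{if }s/d<\beta,\qquad
cN^{-\beta}\le\mathcal E_N\le N^{-\beta+o(1)}\quad\text{if }s/d\ge\beta .$$
In particular, $\mathcal E_N\asymp N^{-s}$ for every $s$ when $d=1$.
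\end{corollary}
\begin{proof}
Here $p=1$ and $\delta\le0$. If $f$ is a density and $0\ne g\ge0$, then
$\|f-g/\|g\|_1\|_1\le2\|f-g\|_1$. So the upper bounds follow from Theorem
\ref{main}.

For the lower bounds, normalize $\psi$ in Theorem \ref{lower1} so that the
function constructed there has integral at most $1$. Then add a multiple of a
fixed smooth bump supported in $3/4<|x|<1$ to make it a density. The proof of
that theorem is unaffected, since it uses only $B(0,5/8)$. The bound
$cN^{-\beta}$ comes from the dilated and normalized function of Theorem
\ref{lower2}.
\end{proof}

\end{document}
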